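\documentclass[12pt,reqno,oneside,a4paper]{amsart}
\usepackage[british]{babel}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\ii}{\mathbf{i}}
\newcommand{\jj}{\mathbf{j}}
\newcommand{\qq}{\mathbf{q}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\hol}{\operatorname{hol}}
\newcommand{\dH}{\dim_{\mathrm H}}
\newcommand{\dB}{\dim_{\mathrm B}}
\newcommand{\udB}{\overline{\dim}_{\mathrm B}}

\begin{document}
\title[H\"older images of carpets and sponges]{On the H\"older images of\\ self-affine carpets and sponges}
\author{Claude}
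\date{Autonomous unpublished manuscript}

\thanks{2020 {\em Mathematics Subject Classification.} Primary 28A80 Secondary 28A78 26A16
\\ \indent
{\em Key words and phrases.} H\"older mapping problem, intermediate dimensions, Bedford--McMullen carpet, self-affine sponge, majorising measure}

\begin{abstract}
If a H\"older image of one set covers another, then their dimensions limit the H\"older exponent. For self-affine carpets the Hausdorff and box dimensions leave a gap, and the intermediate dimensions have been used to narrow it. We determine the optimal exponent. The domain may be any Bedford--McMullen, Lalley--Gatzouras or Bara\'nski sponge in $\R^d$, and the target any compact metric space. For two Bedford--McMullen carpets on the same grid, the answer is the infimum of the ratios in an explicit two-parameter family of dimensions. We deduce that two Bedford--McMullen carpets cover each other with every exponent below one exactly when their intermediate dimensions agree. However, on a common grid the intermediate dimensions give the optimal exponent only when the Hausdorff or box dimension already does.
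\end{abstract}

\maketitle

\section{Introduction and main results}\label{sec:1}

A basic use of dimension in fractal geometry is to limit the regularity of maps between sets. A map $f$ between metric spaces is \emph{$\alpha$-H\"older} if $d(f(x),f(y))\leq C\,d(x,y)^\alpha$ for some constant $C$. Such a map multiplies the Hausdorff and box dimensions by at most $1/\alpha$. The \emph{H\"older mapping problem}, see \cite[Section 17.10]{Fraser}, asks which exponents can really be achieved between two given sets. We study it in the following form.

\begin{definition}
For non-empty compact metric spaces $E$ and $X$, let $\hol(E,X)$ be the supremum of those $\alpha>0$ for which some subset of $E$ can be mapped onto $X$ by an $\alpha$-H\"older map. It is $0$ if there is no such $\alpha$.
\end{definition}

Passing to a subset removes topological obstructions. If $X\subset\R^k$ and $\alpha\leq1$, then the map extends to an $\alpha$-H\"older map $f\colon E\to\R^k$ with $f(E)\supseteq X$. If $E$ is bi-Lipschitz equivalent to an ultrametric space, then its non-empty closed subsets are Lipschitz retracts, so the whole of $E$ can be mapped onto $X$.

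For sets of positive and finite dimension, it is known that
\begin{equation}\label{eq:known}
\frac{\dH E}{\udB X}\;\leq\;\hol(E,X)\;\leq\;\min\bigg\{\frac{\dH E}{\dH X},\ \frac{\udB E}{\udB X}\bigg\}.
\end{equation}
The lower bound follows by snowflaking from a theorem of Balka and Keleti~\cite{BalkaKeleti}, which builds on \cite{KMZ,MendelNaor}. Thus the problem is solved if one of the two sets has equal Hausdorff and upper box dimension. Self-affine carpets are the standard sets for which these dimensions differ.

The \emph{intermediate dimensions} of Falconer, Fraser and Kempton~\cite{FFK} fill the range between the two. For $0<\theta\leq1$, the upper dimension $\overline{\dim}_\theta F$ is the infimum of those $s$ such that, for each $\varepsilon>0$ and all small $\delta$, the set $F$ has a cover with $\delta^{1/\theta}\leq|U_i|\leq\delta$ and $\sum|U_i|^s\leq\varepsilon$. The lower dimension asks for this only along a sequence $\delta\to0$. A common value is written $\dim_\theta F$, and $\dim_0=\dH$. These dimensions are distorted in the same way by H\"older maps, see~\cite{Falconer}, so
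\begin{equation}\label{eq:intbound}
\hol(E,X)\leq\inf_{0\leq\theta\leq1}\frac{\overline{\dim}_\theta E}{\overline{\dim}_\theta X}.
\end{equation}
This can improve on \eqref{eq:known}, for instance for continued fraction sets~\cite{BanajiFraser}.

For a Bedford--McMullen carpet with distinct Hausdorff and box dimension, Kolossv\'ary~\cite{Kolossvary} proved that $\overline{\dim}_\theta$ stays below the box dimension for all $\theta<1$. Banaji and Kolossv\'ary~\cite{BK} then computed $\dim_\theta$ and used \eqref{eq:intbound} to bound the H\"older distortion between two carpets. To our knowledge, neither the sharpness of this bound nor the true exponent was known.

\subsection*{Main contribution}
We determine $\hol(\Lambda,X)$ for every self-affine sponge $\Lambda$ with the standard separation condition and every compact metric space $X$. In particular, we construct maps whose exponents approach the optimal one. When $X$ is also a sponge, the answer is a variational formula in the parameters of the two sets. When $\Lambda$ is a Bedford--McMullen sponge, one family of dimensions accounts for all obstructions, whatever the target. For two carpets on the same grid, this family can be reduced to two real parameters, and we find exactly when \eqref{eq:intbound} is sharp.

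\subsection*{Self-affine sponges}
Let $\A$ be a set with $N\geq2$ elements and write $[d]=\{1,\ldots,d\}$. Consider distinct maps
\[
f_a(x)=(f_{a,1}(x_1),\ldots,f_{a,d}(x_d)),\qquad a\in\A,
\]
where each $f_{a,i}$ is an increasing similarity of $[0,1]$ into itself with ratio $e^{-\chi_i(a)}<1$. Let $\Lambda=\bigcup_af_a(\Lambda)$ be the attractor. For a probability vector $\qq$ on $\A$, put $\chi_i(\qq)=\sum_aq_a\chi_i(a)$. For $I\subseteq[d]$, call $a,b\in\A$ \emph{$I$-equivalent} if $f_{a,i}=f_{b,i}$ for all $i\in I$. We say that $\Lambda$ is a \emph{sponge} if the following two conditions hold.
\begin{enumerate}[(S1)]
\item Let $I=\{i:\chi_i(\qq)<y\}$ for some $\qq$ and $y>0$. If $a$ and $b$ are not $I$-equivalent, then $f_a((0,1)^d)$ and $f_b((0,1)^d)$ have disjoint projections to the coordinates in $I$.
\item $\Lambda$ is not contained in a hyperplane $\{x_i=\text{const}\}$.
\end{enumerate}
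The first is the condition of Das and Simmons~\cite{DasSimmons}. It holds for the carpets of Lalley and Gatzouras~\cite{LG} and of Bara\'nski~\cite{Baranski}, and for their analogues in higher dimensions. The second is harmless, because a constant coordinate can be discarded.

We speak of a \emph{Bedford--McMullen sponge} if the boxes $f_a([0,1]^d)$ are cells of an $m_1\times\cdots\times m_d$ grid, where $2\leq m_1\leq\cdots\leq m_d$. It is a \emph{Bedford--McMullen carpet} if $d=2$ and $m:=m_1<m_2=:n$. If the $M$ non-empty columns of a carpet contain $N_1,\ldots,N_M$ cells, we set
\[
\gamma:=\frac{\log n}{\log m},\qquad \psi(\xi):=\frac{1}{\log m}\log\sum_{j=1}^MN_j^{\xi}.
\]
The formulas of Bedford~\cite{Bedford} and McMullen~\cite{McMullen} read
\[
\dH\Lambda=\psi(1/\gamma),\qquad \dB\Lambda=(1-1/\gamma)\,\psi(0)+\psi(1)/\gamma.
\]

\subsubsection*{Notation}
Let $h_I(\qq)$ be the entropy of the distribution that $\qq$ induces on the $I$-equivalence classes. It is continuous and concave in $\qq$, non-decreasing in $I$ and at most $\log N$, and $h_\emptyset=0$.

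A \emph{path} is a measurable map $p$ from $(0,\infty)$ to the probability vectors on $\A$. We put
\[
\tau_i^p(u):=\int_0^u\chi_i(p(v))\,dv,\qquad I^p(u,t):=\{i:\tau^p_i(u)<t\},
\]
and define the \emph{profile} of $p$ by
\begin{equation}\label{eq:profile}
\Phi_p(t):=\int_0^\infty h_{I^p(u,t)}(p(u))\,du.
\end{equation}
Think of a random point of $\Lambda$ whose $u$th digit has law $p(u)$. At scale $e^{-t}$, only the coordinates in $I^p(u,t)$ of that digit can be seen, so $\Phi_p(t)$ is roughly the entropy of the point at this scale. Such time-dependent distributions were used in \cite{DasSimmons} to compute $\dH\Lambda$, see also~\cite{BarralBrunet}. Objects belonging to a second sponge $\Lambda'$ carry a prime.

\subsection*{Results illustrated with an example}
Take $m=7$ and $n=49$, so that $\gamma=2$. Let $\Lambda$ have column counts $(1,25,36)$ and let $\Lambda'$ have column counts $(4,9,49)$. Then $\psi$ and $\psi'$ agree at $0$, $1/2$ and $1$. The two carpets therefore have the same Hausdorff dimension and the same box dimension.

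Theorem~\ref{thm:D} says that the right quantities to compare are the heights, above the point $1/2$, of all chords of the graphs of $\psi$ and $\psi'$. A direct calculation gives $\psi(1/4)<\psi'(1/4)$ and $\psi(3/4)>\psi'(3/4)$. So the chord over $[1/4,1]$ shows that $\hol(\Lambda,\Lambda')<1$, and the chord over $[0,3/4]$ shows that $\hol(\Lambda',\Lambda)<1$. Optimising over the chords gives both exponents exactly. By Corollary~\ref{cor:E}, the inequality \eqref{eq:intbound} is strict in both directions.

\subsection{Formal statements}

\subsubsection*{General sponges}
We say that $X$ is \emph{$\alpha$-majorised} by $\Lambda$ if there are a Borel probability measure $\nu$ on $X$ and a number $t_0$ with the following property: for every $x\in X$ there is a path $p$ such that
\begin{equation}\label{eq:maj}
-\log\nu\big(B(x,e^{-\alpha t})\big)\leq\Phi_p(t)\quad\text{for all }t\geq t_0.
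\end{equation}
The name refers to the majorising measures of Fernique and Talagrand~\cite{Talagrand}, which also control the mass of balls at every point and across all scales.

\begin{theorem}\label{thm:A}
Let $\Lambda$ be a sponge and $X$ a non-empty compact metric space. Then $\hol(\Lambda,X)$ is the supremum of those $\alpha>0$ for which $X$ is $\alpha$-majorised by $\Lambda$.
\end{theorem}

Below, the ratio $a/0$ is read as $\infty$.

\begin{theorem}\label{thm:B}
For any two sponges $\Lambda\subset\R^d$ and $\Lambda'\subset\R^{d'}$,
\[
\hol(\Lambda,\Lambda')=\inf_{p'}\ \sup_{p}\ \inf_{t>0}\ \frac{\Phi_p(t)}{\Phi'_{p'}(t)},
\]
where $p$ and $p'$ range over the paths of $\Lambda$ and $\Lambda'$, respectively.
\end{theorem}

By \eqref{eq:known}, this reduces to a formula for $\dH\Lambda$ when $\Lambda'$ is an interval, and for $1/\udB\Lambda'$ when $\Lambda$ is an interval.

\subsubsection*{Bedford--McMullen sponges}
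A \emph{weight} is a Borel probability measure $\omega$ with compact support in $(0,\infty)$. For a compact metric space $X$, define
\begin{equation}\label{eq:dimomega}
\dim_\omega X:=\limsup_{T\to\infty}\ \inf_\nu\ \sup_{x\in X}\int\frac{-\log\nu(B(x,e^{-Tt}))}{Tt}\,d\omega(t),
\end{equation}
where $\nu$ ranges over the Borel probability measures on $X$. A point mass gives the upper box dimension, compare~\cite{FFKae}. In general, $\dim_\omega$ is a metric relative of the weighted entropy of Feng and Huang~\cite{FengHuang}.

\begin{theorem}\label{thm:C}
Let $\Lambda$ be a Bedford--McMullen sponge and $X$ a non-empty compact metric space. Then
\[
\hol(\Lambda,X)=\inf_\omega\frac{\dim_\omega\Lambda}{\dim_\omega X}.
\]
\end{theorem}

In particular, $X$ is a Lipschitz image of a subset of $\Lambda$ if the infimum exceeds~$1$, and is not if the infimum is less than $1$.

\subsubsection*{Bedford--McMullen carpets}
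For $0\leq\xi_1<1/\gamma<\xi_2\leq1$, let
\[
D_{\xi_1,\xi_2}(\Lambda):=\frac{(\xi_2-1/\gamma)\,\psi(\xi_1)+(1/\gamma-\xi_1)\,\psi(\xi_2)}{\xi_2-\xi_1}.
\]
This is $\dB\Lambda$ for $(\xi_1,\xi_2)=(0,1)$, and it tends to $\dH\Lambda$ as $\xi_1,\xi_2\to1/\gamma$.

\begin{theorem}\label{thm:D}
Let $\Lambda$ and $\Lambda'$ be Bedford--McMullen carpets. Then
\begin{equation}\label{eq:Wformula}
\hol(\Lambda,\Lambda')=\inf_W\frac{\int W(s)\,\psi\big(W(\gamma s)/W(s)\big)\,ds}{\int W(s)\,\psi'\big(W(\gamma's)/W(s)\big)\,ds}.
\end{equation}
Here $W$ ranges over the non-increasing functions on $(0,\infty)$ which equal a positive constant near $0$ and vanish near $\infty$, and the integrals are over $\{W>0\}$.

If $\gamma=\gamma'$, in particular if the carpets are on the same grid, then
\begin{equation}\label{eq:chord}
\hol(\Lambda,\Lambda')=\inf_{0\leq\xi_1<1/\gamma<\xi_2\leq1}\frac{D_{\xi_1,\xi_2}(\Lambda)}{D_{\xi_1,\xi_2}(\Lambda')}.
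\end{equation}
\end{theorem}

\begin{corollary}\label{cor:E}
Let $\Lambda$ and $\Lambda'$ be Bedford--McMullen carpets.
\begin{enumerate}[(i)]
\item We have both $\hol(\Lambda,\Lambda')\geq1$ and $\hol(\Lambda',\Lambda)\geq1$ if and only if $\dim_\theta\Lambda=\dim_\theta\Lambda'$ for all $\theta\in[0,1]$.
\item Suppose that $\gamma=\gamma'$. Then \eqref{eq:intbound} is an equality for $(\Lambda,\Lambda')$ if and only if the upper bound in \eqref{eq:known} is an equality.
\end{enumerate}
\end{corollary}

\subsubsection*{Structure of paper}
Section~\ref{sec:2} treats profiles, introduces labelled approximate cubes and constructs two kinds of measures on a sponge. The maps are built in Section~\ref{sec:3}, which proves Theorem~\ref{thm:A}. Section~\ref{sec:4} deduces Theorems~\ref{thm:B} and~\ref{thm:C}, and Section~\ref{sec:5} deals with carpets. Section~\ref{sec:6} lists some open questions.

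\section{Preliminaries}\label{sec:2}

Throughout this section $\Lambda$ is a sponge. The constants $C$, and those implied by $O(\cdot)$, depend only on $\Lambda$. Balls are closed and $\R^d$ carries the maximum norm.

\subsection{Symbolic notation}
Let $\Pi\colon\A^{\mathbb N}\to\Lambda$ be the coding map. For a word $w=a_1\ldots a_k$ we write $f_w=f_{a_1}\circ\cdots\circ f_{a_k}$. Two words of equal length are $I$-equivalent if they are so letter by letter. Let $\chi_{\min}$ and $\chi_{\max}$ be the extreme values of $\chi_i(a)$, and let $\ee$ be the uniform vector on $\A$. Put
\[
u_b:=b(b+1)/2,\qquad \E(t):=\sqrt t\,\log t.
\]

We use the method of types, which was applied to carpets and sponges in \cite{BK,KolossvaryLq}. The \emph{type} of a word is its vector of letter frequencies, and $\T_b$ is the set of types of words of length $b$. Then $\#\T_b\leq(b+1)^N$. Moreover, for $\qq\in\T_b$,
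\begin{equation}\label{eq:types}
\#\{I\text{-equivalence classes of words of length $b$ and type }\qq\}\geq(b+1)^{-N}e^{b\,h_I(\qq)}.
\end{equation}
Indeed, these classes are all the words in the alphabet of $I$-classes that have the induced type, so \cite[Section 2.1.1]{DZ} applies.

\subsection{Profiles}

\begin{lemma}\label{lem:profile}
Profiles have the following properties.
\begin{enumerate}[(i)]
\item For $\lambda>0$, the path $p^{[\lambda]}(u):=p(\lambda u)$ has profile $\Phi_p(\lambda t)/\lambda$.
\item $\Phi_p$ vanishes for $t\leq0$, is non-decreasing, and is Lipschitz with constant $D:=d\log N/\chi_{\min}$.
\item For each $\lambda>1$ there is $\varepsilon>0$ such that for every path $p$ there is a path $\tilde p$ with $\Phi_{\tilde p}(\lambda t)\geq\Phi_p(t)+\varepsilon t$ for all $t>0$.
\item For any sequence of paths $p_k$ there is a path $p$ with $\Phi_p(t)\geq\liminf_k\Phi_{p_k}(t)$ for all $t$.
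\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) is a change of variables. For (ii), let $t<t'$. Then $I^p(u,t)\subseteq I^p(u,t')$, with equality outside a set of $u$ of measure at most $d(t'-t)/\chi_{\min}$.

For (iii), take $0<\eta<1/2$ with $1+2\eta\chi_{\max}/\chi_{\min}\leq\lambda$, and set
\[
\tilde p(u):=(1-\eta)\,p((1-\eta)u)+\eta\,\ee.
\]
Then $\tau_i^{\tilde p}(u)=\tau_i^p((1-\eta)u)+\eta u\chi_i(\ee)\leq\lambda\,\tau_i^p((1-\eta)u)$. Hence $I^{\tilde p}(u,\lambda t)$ contains $I^p((1-\eta)u,t)$, and the latter equals $[d]$ for $u<t/\chi_{\max}$. Concavity of $h_I$ now gives
\[
\Phi_{\tilde p}(\lambda t)\geq\Phi_p(t)+\eta\,t\log N/\chi_{\max}.
\]

For (iv), pass to a subsequence which converges weak-$*$ in $L^\infty$ to a path $p$. Then $\tau_i^{p_k}\to\tau_i^p$ pointwise. For fixed $t$ and all but finitely many $u$, we eventually have $I^{p_k}(u,t)=I^p(u,t)$. All these sets are empty for $u\geq t/\chi_{\min}$. Therefore
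\[
\Phi_{p_k}(t)-\int_0^{t/\chi_{\min}}h_{I^p(u,t)}(p_k(u))\,du\to0.
\]
The integral is a concave, $L^2$-continuous function of $p_k$, so it is weakly upper semicontinuous.
\end{proof}

Part (iii) lets us trade a little of the exponent for a linear margin.

\begin{claim}\label{claim:margin}
Suppose that $\nu$ satisfies \eqref{eq:maj} up to an additive error $o(t)$ which is uniform in $x$. Let $0<\beta<\alpha$. Then there are $\varepsilon>0$ and $t_1$ such that every $x\in X$ has a path $p$ with
\[
-\log\nu\big(B(x,e^{-\beta t})\big)\leq\Phi_p(t)-\varepsilon t\quad\text{for all }t\geq t_1.
\]
In particular, $X$ is $\beta$-majorised by $\Lambda$.
\end{claim}

\begin{proof}
Apply Lemma~\ref{lem:profile}(iii) with $\lambda=\alpha/\beta$, and replace $t$ by $t/\lambda$.
\end{proof}

\subsection{Labelled approximate cubes}
Two approximate cubes of the same size may touch, and they may subdivide in very different ways. We pass to a subset of $\Lambda$ on which the cubes are separated and on which each cube records how it subdivides.

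Let $\sigma$ be a word containing every letter. By (S2), for each $i$ some $f_{a,i}$ moves $0$ and some $f_{a,i}$ moves $1$. Hence $f_\sigma([0,1]^d)\subset(0,1)^d$.

Again by (S2), there are words $\sigma_0,\sigma_1$ of length $d$ whose $i$th letters are not $\{i\}$-equivalent, for each $i$. Using these as binary digits, assign to each $\qq\in\T_b$ a \emph{header}, whose length depends only on $b$ and is $O(\log(b+1))$. We can do so in such a way that the headers of distinct elements of $\T_b$ are not $I$-equivalent for any $I\neq\emptyset$.

A \emph{label} is a sequence $\qq=(\qq_b)_{b\geq1}$ with $\qq_b\in\T_b$. A sequence in $\A^{\mathbb N}$ \emph{has label $\qq$} if it is a concatenation of blocks, the $b$th of which is
\[
(\text{header of }\qq_b)\ w_b\ \sigma,\qquad\text{where } w_b\text{ has length $b$ and type }\qq_b.
\]
The positions of the blocks do not depend on the label. Let $\Sigma^\circ$ be the compact set of all sequences that have a label.

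Let $S_i(b)$ be the sum of $\chi_i$ over the letters of the first $b-1$ blocks. It depends only on $\qq_1,\ldots,\qq_{b-1}$. For $t\geq2$, put
\[
I_b(t):=\{i:S_i(b)<t\},\qquad b(t):=\max\{b:I_b(t)\neq\emptyset\}.
\]
The sets $I_b(t)$ decrease with $b$ and have the form required in (S1). Also, $b(t)=O(\sqrt t)$.

The \emph{$t$-cube} of $\ii\in\Sigma^\circ$ consists of all $\jj\in\Sigma^\circ$ whose $b$th block is $I_b(t)$-equivalent to that of $\ii$ for each $b\leq b(t)$. The headers force all such $\jj$ to share $(\qq_1,\ldots,\qq_{b(t)})$, which we call the label of the cube. They consequently share $b(t)$ and the sets $I_b(t)$. So the $t$-cubes partition $\Sigma^\circ$ into compact sets, and the partition refines as $t$ grows. We say that a cube is \emph{labelled by $\qq$} if its label is an initial part of $\qq$. Let $Z_\qq(t)$ be the number of $t$-cubes labelled by $\qq$.

\begin{lemma}\label{lem:cubes}
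For $t\geq2$ the following hold.
\begin{enumerate}[(i)]
\item If $\ii,\jj\in\Sigma^\circ$ lie in different $t$-cubes, then $|\Pi(\ii)-\Pi(\jj)|\geq e^{-t-C\sqrt t}$.
\item If $t'>t$, then each $t$-cube labelled by $\qq$ contains exactly $Z_\qq(t')/Z_\qq(t)$ of the $t'$-cubes labelled by $\qq$.
\item For every path $p$ there is a label $\qq$, independent of $t$, such that
\[
\log Z_\qq(t)\geq\Phi_p(t)-C\E(t).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Define $I_b(t)$ using the label of $\ii$. Let $b\leq b(t)$ be the first block in which $\ii$ and $\jj$ fail to be $I_b(t)$-equivalent, and put $I=I_b(t)$. Let $w$ and $w'$ be the prefixes of $\ii$ and $\jj$ that end just before the final $\sigma$ of this block. They are not $I$-equivalent. Applying (S1) at the first letter where equivalence fails, we see that $f_w((0,1)^d)$ and $f_{w'}((0,1)^d)$ have disjoint projections to the coordinates in $I$.Hence, for some $i\in I$, the $i$th coordinate of $\Pi(\jj)$ lies outside the open interval $f_{w,i}((0,1))$. The $i$th coordinate of $\Pi(\ii)$ lies in $f_{w\sigma,i}([0,1])$, so its distance from the ends of that interval is at least a fixed multiple of the length. The length is at least $e^{-S_i(b)-O(b)}\geq e^{-t-O(\sqrt t)}$.

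(ii) Permuting the letters inside the words $w_b$ preserves labels and maps cubes to cubes. These permutations act transitively on the $t$-cubes labelled by $\qq$.

(iii) Let $\bar p_b$ be the mean of $p$ on $(u_{b-1},u_b]$. Choose $\qq_b\in\T_b$ with each entry within $1/b$ of that of $\bar p_b$. Then
\[
S_i(b)=\tau_i^p(u_{b-1})+O(b\log(b+1)).
\]
Put $t'=t-C_1\E(t)$ with $C_1$ large. If $u\in(u_{b-1},u_b]$ and $i\in I^p(u,t')$, then $b=O(\sqrt t)$ and so $S_i(b)<t$. Thus $I^p(u,t')\subseteq I_b(t)$.

The modulus of continuity of entropy and Jensen's inequality give
\[
b\,h_I(\qq_b)\geq\int_{u_{b-1}}^{u_b}h_I(p(u))\,du-O(\log(b+1)).
\]
The number $Z_\qq(t)$ is the product over $b\leq b(t)$ of the counts in \eqref{eq:types}, taken with $I=I_b(t)$. Therefore $\log Z_\qq(t)\geq\Phi_p(t')-O(\E(t))$. Lemma~\ref{lem:profile}(ii) completes the proof.
\end{proof}

\subsection{Two kinds of measures}
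The first measure gives large mass to the balls around every point.

\begin{lemma}\label{lem:heavy}
There is a probability measure $\nu$ on $\Lambda$ such that every $x\in\Lambda$ has a path $p$ with
\[
-\log\nu(B(x,e^{-t}))\leq\Phi_p(t)+C\E(t)\quad\text{for all }t\geq2.
\]
\end{lemma}

\begin{proof}
Here we cut sequences into plain blocks of lengths $1,2,3,\ldots$, with no headers and no $\sigma$. Let $\nu$ be the image under $\Pi$ of
\[
\bigotimes_{b\geq1}\ \frac1{\#\T_b}\sum_{\qq\in\T_b}\qq^{\otimes b}.
\]
Let $x=\Pi(\ii)$, let $\qq_b$ be the type of the $b$th block of $\ii$, and set $p=\qq_b$ on $(u_{b-1},u_b]$. The first $b$ blocks of $\ii$ contract the $i$th coordinate by exactly $e^{-\tau_i^p(u_b)}$.

Put $I_b=I^p(u_{b-1},t)$. If the $b$th block of $\jj$ is $I_b$-equivalent to that of $\ii$ for every $b$, then $\Pi(\jj)\in B(x,e^{-t})$. The $\qq_b^{\otimes b}$-probability of the $b$th condition is $e^{-b\,h_{I_b}(\qq_b)}$, and the condition is void for all but the first $O(\sqrt t)$ blocks. Hence
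\[
-\log\nu(B(x,e^{-t}))\leq\sum_bb\,h_{I_b}(\qq_b)+O(\E(t)).
\]
We have $I^p(u,t)=I_b$ throughout $(u_{b-1},u_b]$ except for at most $d$ values of $b$, each of which is $O(\sqrt t)$. So the sum is $\Phi_p(t)+O(\sqrt t)$.
\end{proof}

The measures of the second kind show that no profile can be left out.

\begin{lemma}\label{lem:light}
Let $p$ be a path.
\begin{enumerate}[(i)]
\item There is a probability measure $\mu$ on $\Lambda$ with $\mu(B(x,e^{-t}))\leq e^{-\Phi_p(t)+C\E(t)}$ for all $x$ and all $t\geq2$.
\item For every probability measure $\nu$ on $\Lambda$ there is $x\in\Lambda$ such that
\[
-\log\nu(B(x,e^{-t}))\geq\Phi_p(t)-C\E(t)\quad\text{for all }t\geq2.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Take $\qq$ from Lemma~\ref{lem:cubes}(iii). Choose the words $w_b$ independently and uniformly among those of type $\qq_b$, and let $\mu$ be the law of the resulting point. Each $t$-cube labelled by $\qq$ has probability $1/Z_\qq(t)$. By Lemma~\ref{lem:cubes}(i), for large $t$ a ball of radius $e^{-t}$ meets the image of at most one $t'$-cube, where $t'=t-O(\sqrt t)$. The bound follows from Lemma~\ref{lem:profile}(ii). Bounded $t$ are absorbed into $C$.

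(ii) By Fubini's theorem, for each integer $j\geq2$,
\[
\int\nu(B(x,e^{-j}))\,d\mu(x)=\int\mu(B(y,e^{-j}))\,d\nu(y)\leq e^{-\Phi_p(j)+C\E(j)}.
\]
Since $\sum_{j\geq2}j^{-2}<1$, Markov's inequality provides a point $x$ with $\nu(B(x,e^{-j}))\leq j^2e^{-\Phi_p(j)+C\E(j)}$ for all $j\geq2$. Enlarging $C$ gives the statement for real $t$.
\end{proof}

\section{Proof of Theorem~\ref{thm:A}, general targets}\label{sec:3}

\subsection{The upper bound}
Let $f\colon F\to X$ be an $\alpha$-H\"older surjection with constant $L$, where $F\subseteq\Lambda$. Extending $f$ by continuity, we may assume that $F$ is closed. Let $g\colon\Lambda\to F$ be a Borel map sending each point to a nearest point of $F$. Take $\nu$ from Lemma~\ref{lem:heavy}, and let $\nu_X$ be its image under $f\circ g$.

If $x\in F$, then $g(B(x,r))\subseteq B(x,2r)$, so
\[
\nu_X\big(B(f(x),L(2r)^\alpha)\big)\geq\nu(B(x,r)).
\]
Thus $\nu_X$ satisfies \eqref{eq:maj} with a uniform error $O(\E(t))$. By Claim~\ref{claim:margin}, $X$ is $\beta$-majorised for all $\beta<\alpha$.

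\subsection{The lower bound}
Suppose that $X$ is $\alpha$-majorised by means of $\nu$, and fix $0<\beta<\alpha$. We construct a map from a subset of $\Lambda$ onto $X$ that is H\"older with every exponent less than $\beta$.

By Claim~\ref{claim:margin} and Lemma~\ref{lem:cubes}(iii), there are $\varepsilon>0$ and $t_2$ such that every $x\in X$ has a label $\qq(x)$ with
\begin{equation}\label{eq:surplus}
\nu(B(x,e^{-\beta t}))\,Z_{\qq(x)}(t)\geq e^{\varepsilon t}\quad\text{for all }t\geq t_2.
\end{equation}
We work at the scales $t=j^2$ and put $\delta_j:=2e^{-\beta j^2}$. Fix $j_0\geq2$ so large that for all $j\geq j_0$,
\[
j^2\geq t_2,\qquad \delta_{j+1}\leq\delta_j/5,\qquad e^{\varepsilon j^2}\geq2^{2j+1}.
\]

\subsubsection*{A weighted tree in $X$}
We use greedy nets, as in the theory of majorising measures. For $j\geq j_0$, choose the points of a set $Y_j\subseteq X$ one at a time. At each step, consider the points at distance more than $2\delta_j$ from all earlier choices, and pick one for which $\nu(B(\cdot,\delta_j))$ is at least half its supremum over these points. By compactness the process stops.

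The balls $B(y,\delta_j)$ with $y\in Y_j$ are disjoint. For $x\in X$, let $\pi_j(x)$ be the first chosen point within distance $2\delta_j$ of $x$. Then
\begin{equation}\label{eq:greedy}
\nu(B(\pi_j(x),\delta_j))\geq\tfrac12\,\nu(B(x,\delta_j)).
\end{equation}

Regard the sets $Y_j$ as disjoint levels of a forest in which the parent of $y\in Y_{j+1}$ is $\pi_j(y)$. Every infinite branch $(y_j)_{j\geq j_0}$ converges in $X$, and $y_j$ is within $\frac52\delta_j$ of the limit. For $y\in Y_j$, define
\[
w(y):=\sum_{k\geq j}2^{-k}\sum_{y'}\nu(B(y',\delta_k)),
\]
where $y'$ runs over the descendants of $y$ in $Y_k$, with $y'=y$ when $k=j$. The weights of $Y_{j_0}$ add up to at most $1$, and each vertex weighs at least as much as its children together.

\begin{claim}\label{claim:branch}
For every $x\in X$ there is a branch $(y_j)$ converging to $x$ such that
\[
2^{-j}\,w(y_j)\,Z_{\qq(x)}(j^2)\geq1\quad\text{for all }j\geq j_0.
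\]
\end{claim}

\begin{proof}
For $J\geq j_0$, let $y_J=\pi_J(x)$ and let $y_j$, $j<J$, be its ancestors. Then $d(x,y_j)\leq\frac52\delta_j$ for all $j\leq J$. For $j<J$ this gives $B(y_{j+1},\delta_j)\supseteq B(x,\delta_j/2)$. So \eqref{eq:greedy} yields, for all $j\leq J$,
\[
w(y_j)\geq2^{-j}\nu(B(y_j,\delta_j))\geq2^{-j-1}\nu(B(x,e^{-\beta j^2})).
\]
By K\"onig's lemma there is an infinite branch with the same two properties. Now use \eqref{eq:surplus} and the choice of $j_0$.
\end{proof}

\subsubsection*{Allocating cubes to vertices}
Call the $j^2$-cubes \emph{cubes of level $j$}. For the label $c$ of such a cube, let $Z_j(c)$ be the number of cubes of level $j$ with that label. A label $c'$ of level $j+1$ determines the label of level $j$ of the cubes that contain the cubes labelled $c'$. We call this label the parent of $c'$. For $y\in Y_j$ and a label $c$ of level $j$, set
\[
z_j(y,c):=\big\lfloor2^{-j}\,w(y)\,Z_j(c)\big\rfloor.
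\]
Call the pair $(y,c)$ \emph{live} if $z_j(y,c)\geq1$ and either $j=j_0$ or the pair of parents is live.

\begin{claim}\label{claim:alloc}
To each live pair $(y,c)$ of level $j$ we can allocate a family $\mathcal N(y,c)$ of exactly $z_j(y,c)$ cubes of level $j$ with label $c$, in such a way that
\begin{enumerate}[(a)]
\item no cube is allocated to two different pairs of the same level, and
\item for $j>j_0$, each cube allocated to a pair lies in a cube allocated to the pair of parents.
\end{enumerate}
\end{claim}

\begin{proof}
At level $j_0$ this is possible because $\sum_yz_{j_0}(y,c)\leq Z_{j_0}(c)$ for each $c$.

Suppose that level $j$ has been dealt with. Fix a live pair $(y,c)$ of level $j$ and a label $c'$ with parent $c$. Since $\lfloor s\rfloor\geq s/2$ for $s\geq1$, Lemma~\ref{lem:cubes}(ii) shows that the number of cubes of level $j+1$ with label $c'$ inside the members of $\mathcal N(y,c)$ is
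\[
z_j(y,c)\,\frac{Z_{j+1}(c')}{Z_j(c)}\;\geq\;2^{-j-1}w(y)\,Z_{j+1}(c')\;\geq\sum_{y'\text{ child of }y}z_{j+1}(y',c').
\]
So there are enough of them to serve all the live pairs $(y',c')$ with $y'$ a child of $y$. Different choices of $(y,c,c')$ draw on disjoint collections of cubes.
\end{proof}

\subsubsection*{The map}
Let $\Sigma_1$ be the set of those $\ii\in\Sigma^\circ$ whose cube of level $j$ is allocated for every $j\geq j_0$. By Claim~\ref{claim:alloc}, the vertices to which these cubes are allocated form a branch. Define $f(\Pi(\ii))$ to be its limit. This makes sense because $\Pi$ is injective on $\Sigma^\circ$, by Lemma~\ref{lem:cubes}(i).

The map $f$ is onto. Given $x\in X$, take the branch $(y_j)$ of Claim~\ref{claim:branch}, and let $c_j$ be the label of level $j$ determined by $\qq(x)$. All the pairs $(y_j,c_j)$ are live. The unions of the families $\mathcal N(y_j,c_j)$ form a decreasing sequence of non-empty compact sets. Any $\ii$ in their intersection belongs to $\Sigma_1$ and satisfies $f(\Pi(\ii))=x$.

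Finally, let $\ii,\jj\in\Sigma_1$ be distinct. If they share a cube of level $j\geq j_0$ but not of level $j+1$, then
\[
d\big(f(\Pi(\ii)),f(\Pi(\jj))\big)\leq5\delta_j=10e^{-\beta j^2},\qquad |\Pi(\ii)-\Pi(\jj)|\geq e^{-(j+1)^2-C(j+1)}.
\]
If they lie in different cubes of level $j_0$, then $|\Pi(\ii)-\Pi(\jj)|$ is bounded below, while $X$ is bounded. Hence $f$ is H\"older with every exponent less than $\beta$. As $\beta<\alpha$ was arbitrary, $\hol(\Lambda,X)\geq\alpha$. This proves Theorem~\ref{thm:A}.\qed

\section{Proof of Theorems~\ref{thm:B} and~\ref{thm:C}, the formulas}\label{sec:4}

\subsection{Two sponges}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Let $\alpha_*$ be the right-hand side, and suppose first that $0<\alpha<\alpha_*$. Let $\nu$ be the measure of Lemma~\ref{lem:heavy} for $\Lambda'$. Given $x\in\Lambda'$, let $p'$ be the corresponding path. By Lemma~\ref{lem:profile}(i), the function $t\mapsto\Phi'_{p'}(\alpha t)/\alpha$ is a profile of $\Lambda'$. Since $\alpha<\alpha_*$, there is a path $p$ with $\Phi_p(t)\geq\Phi'_{p'}(\alpha t)$ for all $t$. So \eqref{eq:maj} holds with a uniform error $o(t)$. Claim~\ref{claim:margin} and Theorem~\ref{thm:A} give $\hol(\Lambda,\Lambda')\geq\alpha$.

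Conversely, suppose that $\Lambda'$ is $\alpha$-majorised by means of $\nu$ and $t_0$. Fix a path $p'$ and a positive integer $k$. Apply Lemma~\ref{lem:light}(ii) in $\Lambda'$ to the path $(p')^{[1/(\alpha k)]}$, and then apply \eqref{eq:maj} at the resulting point $x$. We obtain a path $p_k$ such that
\[
\Phi_{p_k}(kt)\geq-\log\nu(B(x,e^{-\alpha kt}))\geq\alpha k\,\Phi'_{p'}(t)-C\E(\alpha kt)
\]
whenever $kt\geq\max\{t_0,2/\alpha\}$. Divide by $k$ and apply Lemma~\ref{lem:profile}(iv) to the paths $p_k^{[k]}$. This gives a path $p$ with $\Phi_p\geq\alpha\Phi'_{p'}$ on $(0,\infty)$. Hence $\alpha\leq\alpha_*$, and Theorem~\ref{thm:A} finishes the proof.
\end{proof}

\subsection{Duality for Bedford--McMullen sponges}
For a weight $\omega$, put
\[
P(\omega):=\sup_p\int\frac{\Phi_p(t)}t\,d\omega(t).
\]
The constant path $\ee$ and Lemma~\ref{lem:profile}(ii) show that $\log N/\chi_{\max}\leq P(\omega)\leq D$.

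\begin{lemma}\label{lem:P}
Every sponge satisfies $\dim_\omega\Lambda=P(\omega)$.
\end{lemma}

\begin{proof}
Recall that $\Phi_p(Tt)/T$ is the profile of $p^{[T]}$. Inserting the measure of Lemma~\ref{lem:heavy} into \eqref{eq:dimomega} therefore gives $\dim_\omega\Lambda\leq P(\omega)$. For the reverse inequality, given $T$, $\nu$ and $p$, evaluate the integral in \eqref{eq:dimomega} at the point that Lemma~\ref{lem:light}(ii) provides for $p^{[1/T]}$.
\end{proof}

For the rest of the section, $\Lambda$ is a Bedford--McMullen sponge. Then the set
\[
I^p(u,t)=\{i:u\log m_i<t\}
\]
does not depend on $p$, and it is empty for $u\geq t/\chi_{\min}$. Consequently $\Phi_p(t)$ is a concave function of $p$.

\begin{lemma}\label{lem:sep}
Let $G\subset(0,\infty)$ be finite and let $y\colon G\to\R$. Suppose that $\int y\,d\omega<P(\omega)$ for every weight $\omega$ on $G$. Then there is a path $p$ with $\Phi_p(t)\geq t\,y(t)$ for all $t\in G$.
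\end{lemma}

\begin{proof}
Let $\mathcal C\subset\R^G$ consist of all vectors that are coordinatewise at most $(\Phi_p(t)/t)_{t\in G}$ for some $p$. By concavity, $\mathcal C$ is convex. If $y\notin\mathcal C$, then there is a non-zero $\omega\in\R^G$ with $\omega\cdot z\leq\omega\cdot y$ for all $z\in\mathcal C$. The entries of $\omega$ are non-negative, since $\mathcal C$ is closed under decreasing coordinates. After normalising $\omega$, we get $P(\omega)\leq\int y\,d\omega$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
If $X$ is $\alpha$-majorised, then inserting \eqref{eq:maj} into \eqref{eq:dimomega} shows that $\alpha\dim_\omega X\leq P(\omega)$ for every $\omega$. By Theorem~\ref{thm:A} and Lemma~\ref{lem:P}, $\hol(\Lambda,X)$ is at most the stated infimum.

Now let $\alpha>0$ be less than the infimum. Since $P$ is bounded below, there is $\varepsilon>0$ such that
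\[
\alpha\dim_\omega X\leq P(\omega)-3\varepsilon\quad\text{for all weights }\omega.
\]
Fix $\rho>1$. We show that $X$ is $(\alpha/\rho)$-majorised, which suffices by Theorem~\ref{thm:A}. Choose a positive integer $L$ with
\begin{equation}\label{eq:L}
\frac{\log N}{\chi_{\min}\,L\,(\rho-1)}\leq\varepsilon,
\end{equation}
and let $G=\{1,\rho,\ldots,\rho^L\}$. We first find a path for each window of scales $\rho^jG$, and then average these paths.

\smallskip
\emph{One path for each window.} Let $\eta>0$ be small. There is a finite set $\Omega$ of weights on $G$ such that every weight $\omega$ on $G$ satisfies $\omega\leq(1+\eta)\tilde\omega$ for some $\tilde\omega\in\Omega$. For such a pair, $|P(\omega)-P(\tilde\omega)|\leq2\eta D$.

Apply \eqref{eq:dimomega} with $T=\alpha\rho^j$. For all $j\geq j_0$, with $j_0\geq1$ large, and all $\tilde\omega\in\Omega$, we obtain a measure $\nu_{j,\tilde\omega}$ with
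\[
\sup_{x\in X}\int\frac{-\log\nu_{j,\tilde\omega}(B(x,e^{-\alpha\rho^jt}))}{\rho^jt}\,d\tilde\omega(t)\leq P(\tilde\omega)-3\varepsilon+\eta.
\]
We may also assume that $\log(2^j\#\Omega)\leq\eta\rho^j$ for $j\geq j_0$. Let $\nu$ be a probability measure on $X$ with $\nu\geq\nu_{j,\tilde\omega}/(2^j\#\Omega)$ for all these $j$ and $\tilde\omega$.

Fix $x\in X$ and write $J(t):=-\log\nu(B(x,e^{-\alpha t}))$. If $\eta$ is small enough in terms of $\varepsilon$ and $D$, then for every $j\geq j_0$ and every weight $\omega$ on $G$,
\[
\int\frac{J(\rho^jt)}{\rho^jt}\,d\omega(t)\leq(1+\eta)\big(P(\tilde\omega)-3\varepsilon+2\eta\big)\leq P(\omega)-2\varepsilon.
\]
Lemma~\ref{lem:sep} and Lemma~\ref{lem:profile}(i) now give a path $p_j$ with
\begin{equation}\label{eq:window}
\Phi_{p_j}(t)\geq J(t)+\varepsilon t\quad\text{for }t\in\{\rho^j,\rho^{j+1},\ldots,\rho^{j+L}\}.
\end{equation}

\smallskip
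\emph{Averaging over the windows.} Set $p_j\equiv\ee$ for integers $j<j_0$, and define
\[
p(u):=\frac1L\sum_{j:\ \rho^j\leq u\chi_{\min}<\rho^{j+L}}p_j(u).
\]
The sum has exactly $L$ terms, so $p$ is a path. Let $t=\rho^k$ with $k\geq j_0+L$, and let $k-L\leq j\leq k-1$. Then $p_j(u)$ appears in the sum whenever $\rho^j\leq u\chi_{\min}<t$. The values of $u$ with $u\chi_{\min}<\rho^j$ contribute at most $\rho^j\log N/\chi_{\min}$ to $\Phi_{p_j}(t)$. Since $h_I$ is concave and non-negative, \eqref{eq:window} and \eqref{eq:L} give
\[
\Phi_p(t)\geq\frac1L\sum_{j=k-L}^{k-1}\Big(\Phi_{p_j}(t)-\frac{\rho^j\log N}{\chi_{\min}}\Big)\geq J(t)+\varepsilon t-\frac{t\log N}{\chi_{\min}L(\rho-1)}\geq J(t).
\]
Both $J$ and $\Phi_p$ are non-decreasing, so $J(t/\rho)\leq\Phi_p(t)$ for all real $t\geq\rho^{j_0+L}$. This threshold does not depend on $x$, so $X$ is $(\alpha/\rho)$-majorised.
\end{proof}

\section{Proof of Theorem~\ref{thm:D}, the case of carpets}\label{sec:5}

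Let $\Lambda$ be a Bedford--McMullen carpet. To a weight $\omega$ we associate the function
\[
W(s):=\int_{(s,\infty)}t^{-1}\,d\omega(t),\qquad\text{which satisfies}\qquad\int_0^\infty W(s)\,ds=1.
\]
Up to a constant factor and a null set, every $W$ in \eqref{eq:Wformula} arises in this way. Let $\kappa_\omega$ be the image of the measure $W(s)\,ds$ under $s\mapsto W(\gamma s)/W(s)$.

\begin{lemma}\label{lem:kappa}
The measure $\kappa_\omega$ is a probability measure on $[0,1]$ with mean $1/\gamma$, and it has atoms at $0$ and $1$. Moreover, $P(\omega)=\int\psi\,d\kappa_\omega$.
\end{lemma}

\begin{proof}
The mean is $\int W(\gamma s)\,ds=1/\gamma$. The ratio $W(\gamma s)/W(s)$ equals $1$ for small $s$. It equals $0$ on $[t^*/\gamma,t^*)$, where $t^*$ is the largest point of the support of $\omega$, and $W>0$ there.

Write $h=h_{\{1\}}$ and $H=h_{\{1,2\}}$. By Fubini's theorem,
\[
\int\frac{\Phi_p(t)}t\,d\omega(t)=\int_0^\infty\Big(W(u\log m)\,h(p(u))+W(u\log n)\,(H-h)(p(u))\Big)\,du.
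\]
For $0\leq\xi\leq1$, the maximum of $h+\xi(H-h)$ is $\log\sum_jN_j^\xi$. It is attained by giving the $j$th column mass proportional to $N_j^\xi$ and spreading this evenly over its cells. Maximise the integrand for each $u$ and substitute $s=u\log m$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:D}]
Formula \eqref{eq:Wformula} follows from Theorem~\ref{thm:C} and Lemmas~\ref{lem:P} and~\ref{lem:kappa}.

Suppose that $\gamma=\gamma'$, so that $\kappa_\omega$ is the same for both carpets. Let $\alpha$ be the right-hand side of \eqref{eq:chord}, and put $g=\psi-\alpha\psi'$. The inequality $D_{\xi_1,\xi_2}(\Lambda)\geq\alpha D_{\xi_1,\xi_2}(\Lambda')$ can be written as
\[
\frac{g(\xi_1)}{1-\gamma\xi_1}\geq\frac{g(\xi_2)}{1-\gamma\xi_2}.
\]
Choose a real number $v$ between the supremum of the right-hand side and the infimum of the left-hand side. Then
\begin{equation}\label{eq:line}
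g(\xi)\geq v\,(1-\gamma\xi)\quad\text{for all }\xi\in[0,1],
\end{equation}
where the case $\xi=1/\gamma$ follows by continuity. Integrating against $\kappa_\omega$ gives $P(\omega)\geq\alpha P'(\omega)$ for every $\omega$. Hence $\hol(\Lambda,\Lambda')\geq\alpha$.

For the converse, fix $\xi_1<1/\gamma<\xi_2$ and a positive integer $k$. Let $W=1$ on $(0,1)$ and $W=0$ on $[\gamma^{2k},\infty)$. For $1\leq j\leq k$, let
\[
W=\xi_2^{\,j}\ \text{ on }[\gamma^{j-1},\gamma^j),\qquad W=\xi_2^{\,k}\xi_1^{\,j}\ \text{ on }[\gamma^{k+j-1},\gamma^{k+j}).
\]
Where $W>0$, the ratio $W(\gamma s)/W(s)$ is $\xi_1$ or $\xi_2$, except on $(0,1/\gamma)$ and on $[\gamma^{2k-1},\gamma^{2k})$. The integrals of $W$ over these two intervals are $1/\gamma$ and $(1-1/\gamma)(\gamma\xi_2)^k(\gamma\xi_1)^k$. The total integral is at least $(1-1/\gamma)(\gamma\xi_2)^k$.

Since $\gamma\xi_1<1<\gamma\xi_2$, the corresponding measures $\kappa_\omega$ converge as $k\to\infty$ to the unique probability measure on $\{\xi_1,\xi_2\}$ with mean $1/\gamma$. Thus $P(\omega)\to D_{\xi_1,\xi_2}(\Lambda)$, and likewise for $\Lambda'$. This gives $\hol(\Lambda,\Lambda')\leq\alpha$.
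\end{proof}

\subsection{Comparison with the intermediate dimensions}
The intermediate dimensions of a carpet are known from \cite{BK}. We need them in the following dual form.

\begin{lemma}\label{lem:theta}
For a Bedford--McMullen carpet $\Lambda$ and $0<\theta\leq1$,
\[
\dim_\theta\Lambda=\min\{P(\omega):\omega\text{ is a weight on }[\theta,1]\}.
\]
\end{lemma}

\begin{proof}
The functions $t\mapsto\Phi_p(t)/t$ are uniformly bounded and uniformly Lipschitz on $[\theta,1]$. So $P$ is weakly continuous on the weights on $[\theta,1]$, and the minimum exists. Applying Lemma~\ref{lem:sep} with constant $y$ on finer and finer finite subsets of $[\theta,1]$ shows that the minimum equals
\[
s_\theta:=\sup_p\ \min_{\theta\leq t\leq1}\frac{\Phi_p(t)}t.
\]
Put $T=\theta^{-1}\log(1/\delta)$. The radii $r\in[\delta^{1/\theta},\delta]$ are then the numbers $e^{-Tt}$ with $t\in[\theta,1]$.

Let $s<s_\theta$, and take $p$ with $\min_t\Phi_p(t)/t>s$. For small $\delta$, Lemma~\ref{lem:light}(i) applied to $p^{[1/T]}$ gives a measure $\mu$ with $\mu(B(x,r))\leq r^s$ for all such $r$. Every permitted cover therefore has $\sum|U_i|^s\geq1$, and the lower intermediate dimension is at least $s_\theta$.

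Let $s>s_\theta$, and take $\nu$ from Lemma~\ref{lem:heavy}. For small $\delta$, each $x\in\Lambda$ has a radius $r_x\in[\delta^{1/\theta},\delta]$ with $\nu(B(x,r_x))\geq r_x^s$. By the Vitali covering lemma, some disjoint subfamily of these balls covers $\Lambda$ after enlargement by a factor of $5$. Each enlarged ball splits into $100$ squares of side $r_x$. The resulting cover has $\sum|U_i|^s\leq100$. Since $s>s_\theta$ is arbitrary, the upper intermediate dimension is at most $s_\theta$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:E}]
(i) If both exponents are at least $1$, then $P=P'$ by Theorem~\ref{thm:C}. The intermediate dimensions then agree, by Lemma~\ref{lem:theta} for $\theta>0$ and by \eqref{eq:known} for $\theta=0$.

Conversely, suppose that the intermediate dimensions agree. By Theorem~\ref{thm:C}, it is enough to show that $P=P'$. Since $\psi$ is convex, Lemma~\ref{lem:kappa} gives $\dH\Lambda\leq P(\omega)\leq\dB\Lambda$, and the same holds for $\Lambda'$. So we are done if the common Hausdorff and box dimensions coincide.

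Otherwise the column counts of each carpet are not all equal, and we use the following results of \cite[Section 2]{BK}. The function $\theta\mapsto\dim_\theta\Lambda$ is strictly increasing, is analytic on $(1/\gamma,1)$, and is not differentiable at $1/\gamma$. For $1/\gamma<\theta<1$, the value $s=\dim_\theta\Lambda$ satisfies, in our notation,
\[
\dB\Lambda-s=\Big(\frac1\theta-1\Big)\sup_{\xi\in\R}\big\{\xi s-\varphi(\xi)\big\},\qquad\varphi(\xi):=\frac{\psi(\xi)-\psi(0)(1-\gamma\xi)}{\gamma}.
\]
The first statement forces $\gamma=\gamma'$. The second then shows that the functions $\varphi$ of the two carpets have Legendre transforms which are finite and equal on an open interval. These functions are strictly convex and analytic, so they agree on an interval and hence everywhere. Thus $\psi-\psi'$ is a multiple of $1-\gamma\xi$, and $P=P'$ by Lemma~\ref{lem:kappa}.

(ii) One direction is clear, since \eqref{eq:intbound} includes $\theta=0$ and $\theta=1$. For the other, let $\alpha=\hol(\Lambda,\Lambda')$ and suppose that \eqref{eq:intbound} is an equality. The intermediate dimensions of a carpet are continuous on $[0,1]$ by \cite{FFK}, so $\dim_\theta\Lambda=\alpha\dim_\theta\Lambda'$ for some $\theta$. If $\theta=0$, we are done.

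If $\theta>0$, let $\omega$ attain the minimum in Lemma~\ref{lem:theta} for $\Lambda$. Then
\[
P(\omega)=\dim_\theta\Lambda=\alpha\dim_\theta\Lambda'\leq\alpha P'(\omega).
\]
So the function $g(\xi)-v(1-\gamma\xi)$, which is non-negative by \eqref{eq:line}, has integral at most $0$ with respect to $\kappa_\omega$. It must vanish at the atoms $0$ and $1$. Hence $g(0)=v$ and $g(1)=v(1-\gamma)$, and
\[
\dB\Lambda-\alpha\dB\Lambda'=(1-1/\gamma)\,g(0)+g(1)/\gamma=0.\qedhere
\]
\end{proof}

\section{Improvements and questions}\label{sec:6}

Our theorems identify the supremum of the achievable exponents, but do not say whether it is attained. The construction gives away a subexponential factor at each scale, so the endpoint requires a different argument. Already for self-similar sets it can depend on arithmetic properties of the contraction ratios, see~\cite{BalkaKeleti}.

\subsection*{Questions}
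Suppose that two Bedford--McMullen carpets have the same intermediate dimensions. When is one of them a Lipschitz image of a subset of the other?

The proof of Theorem~\ref{thm:C} uses the concavity of $\Phi_p(t)$ in $p$, which may be lost when the contraction ratios vary. For a general sponge we only obtain $\hol(\Lambda,X)\leq\inf_\omega\dim_\omega\Lambda/\dim_\omega X$. Can this be strict for a Lalley--Gatzouras carpet?

When $\gamma\neq\gamma'$, the infimum in \eqref{eq:Wformula} involves two different dilations of $W$, and we have not reduced it to finitely many parameters. Does Corollary~\ref{cor:E}(ii) remain true in this case?

Finally, condition (S1) enters only through the separation of labelled cubes. Is there a version of Theorem~\ref{thm:A} for self-affine sets whose projections overlap?

\begin{thebibliography}{99}

\bibitem{BalkaKeleti} R. Balka and T. Keleti. Lipschitz images and dimensions. \emph{Adv. Math.}, 446:109669, 2024.

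\bibitem{BanajiFraser} A. Banaji and J. M. Fraser. Intermediate dimensions of infinitely generated attractors. \emph{Trans. Amer. Math. Soc.}, 376:2449--2479, 2023.

\bibitem{BK} A. Banaji and I. Kolossv\'ary. Intermediate dimensions of Bedford--McMullen carpets with applications to Lipschitz equivalence. \emph{Adv. Math.}, 449:109735, 2024.

\bibitem{Baranski} K. Bara\'nski. Hausdorff dimension of the limit sets of some planar geometric constructions. \emph{Adv. Math.}, 210:215--245, 2007.

\bibitem{BarralBrunet} J. Barral and G. Brunet. Variational principles for Hausdorff and packing dimensions of fractal percolation on self-affine sponges. arXiv:2505.11721, 2025.

\bibitem{Bedford} T. Bedford. \emph{Crinkly curves, Markov partitions and box dimensions in self-similar sets}. PhD thesis, University of Warwick, 1984.

\bibitem{DasSimmons} T. Das and D. Simmons. The Hausdorff and dynamical dimensions of self-affine sponges: a dimension gap result. \emph{Invent. Math.}, 210:85--134, 2017.

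\bibitem{DZ} A. Dembo and O. Zeitouni. \emph{Large Deviations Techniques and Applications}. Springer, second edition, 1998.

\bibitem{Falconer} K. J. Falconer. Intermediate dimensions -- a survey. arXiv:2011.04363, 2020.

\bibitem{FFKae} K. J. Falconer, J. M. Fraser and A. K\"aenm\"aki. Minkowski dimension for measures. \emph{Proc. Amer. Math. Soc.}, 151:779--794, 2023.

\bibitem{FFK} K. J. Falconer, J. M. Fraser and T. Kempton. Intermediate dimensions. \emph{Math. Z.}, 296:813--830, 2020.

\bibitem{FengHuang} D.-J. Feng and W. Huang. Variational principle for weighted topological pressure. \emph{J. Math. Pures Appl.}, 106:411--452, 2016.

\bibitem{Fraser} J. M. Fraser. \emph{Assouad Dimension and Fractal Geometry}. Cambridge University Press, 2020.

\bibitem{KMZ} T. Keleti, A. M\'ath\'e and O. Zindulka. Hausdorff dimension of metric spaces and Lipschitz maps onto cubes. \emph{Int. Math. Res. Not.}, 2014:289--302, 2014.

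\bibitem{Kolossvary} I. Kolossv\'ary. On the intermediate dimensions of Bedford--McMullen carpets. arXiv:2006.14366, 2020.

\bibitem{KolossvaryLq} I. Kolossv\'ary. The $L^q$ spectrum of self-affine measures on sponges. \emph{J. Lond. Math. Soc.}, 108:666--701, 2023.

\bibitem{LG} S. P. Lalley and D. Gatzouras. Hausdorff and box dimensions of certain self-affine fractals. \emph{Indiana Univ. Math. J.}, 41:533--568, 1992.

\bibitem{McMullen} C. McMullen. The Hausdorff dimension of general Sierpi\'nski carpets. \emph{Nagoya Math. J.}, 96:1--9, 1984.

\bibitem{MendelNaor} M. Mendel and A. Naor. Ultrametric subsets with large Hausdorff dimension. \emph{Invent. Math.}, 192:1--54, 2013.

\bibitem{Talagrand} M. Talagrand. Regularity of Gaussian processes. \emph{Acta Math.}, 159:99--149, 1987.

\end{thebibliography}

\end{document}
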